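\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{A short proof of foliation surgery to the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of McMillan's theorem that a transversely framed codimension-\( q \) Haefliger structure on a stably trivial manifold \( M \) of dimension \( n \le 2q+2 \) can be carried to the sphere \( S^{n} \) by strong foliation surgeries, keeping its characteristic numbers.
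  We make the cylinder \( M \times [0,1] \) highly connected, ignoring the Haefliger structure, after which duality removes every obstruction to extending the structure away from one ball.
  The argument also covers \( n = 2q+3 \), and the underlying surgeries depend only on \( M \).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Surgeries to the sphere}
The characteristic numbers of a foliation are cobordism invariants, so it is natural to look for the simplest manifold on which a given set of them can be realized.
For this purpose McMillan \cite{McM} introduced \emph{strong foliation surgeries}.
These are surgeries of a manifold with Haefliger structure that leave the structure alone outside of the surgery region, and for which the old and new structures extend jointly over the trace.
The main theorem of that paper \cite[\S 1.4, \S 5.2]{McM} is the case \( n \le 2q+2 \) of the following.

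\begin{theorem}\label{thm: main}
  Let \( M \) be a closed stably trivial manifold of dimension \( n \ge 1 \), and \( \F \) a codimension-\( q \) Haefliger structure on \( M \) with trivial normal bundle.
  If \( n \le 2q+3 \), then there is a sequence of strong foliation surgeries
  \[ (M, \F) = (M_{0}, \F_{0}) \rightsquigarrow (M_{1}, \F_{1}) \rightsquigarrow \cdots \rightsquigarrow (M_{m}, \F_{m}) = (S^{n}, \F') \]
  ending at the standard sphere.
  Each \( \F_{i} \) has trivial normal bundle, and \( \F \) and \( \F' \) have the same characteristic numbers.
  The underlying manifold surgeries can be chosen to depend only on \( M \).
\end{theorem}

\subsection{Surgery on the cylinder}
The argument of \cite{McM} simplifies \( M \) one surgery at a time, carrying \( \F \) along.
To keep the normal bundle trivial, it develops a foliation connected sum, shows that this is well defined on concordance classes, and studies the resulting action of foliated spheres on trivializations.

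We instead produce the whole cobordism at once.
Surgery below the middle dimension turns \( M \times [0,1] \) into a highly connected manifold with the same boundary.
Put \( \F \) on one end and the trivial structure on the other.
By duality, the only possible obstruction to filling in the interior lies in the top degree, and we avoid it by deleting a ball.
The boundary of this ball is the sphere of the Theorem.
The trivially foliated end is then capped off, and a Morse function cuts the result into surgeries.

Apart from textbook topology, we use three results, all of which are also used in \cite{McM}: the connectivity of the classifying space \( F\Gamma_{q} \), surgery below the middle dimension, and the fact that stably trivial manifolds bound.
No result of \cite{McM} is used.
We never simplify \( M \) itself or do surgery to kill a middle-dimensional class, and we never need to recognize a manifold as a sphere.
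This last point also closes a gap in the original argument; see Remark \ref{rem: exotic}.

\subsection{Previous work}
The notion of strong foliation surgery and the statement for \( n \le 2q+2 \) are McMillan's, as is the observation that a foliated trace can be adjusted to give a strong surgery \cite[\S 3.1]{McM}, of which Lemma \ref{thm: lem strong} is a version.
Earlier, Hurder \cite{Hur85} realized varying characteristic classes on spheres by rational homotopy theory; see \cite[\S 7]{Hur23} for an account based on the rational Hurewicz theorem.

The tools used here are classical.
Making a cobordism highly connected before using it is a standard step in surgery theory, as in Kervaire and Milnor \cite{KM} or Kreck \cite{Kre}.
Our Proposition \ref{thm: prop cobordism} should be seen as a geometric counterpart of the surjectivity in the Freudenthal suspension theorem, combined with the stable splitting of the top cell of a stably trivial manifold (compare Milnor and Spanier \cite{MS}), although we use neither.
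What we contribute is the short route from these tools to Theorem \ref{thm: main}.

\section{Basic Notions}\label{sec: basic notions}
Manifolds are smooth, and \( q \ge 1 \).
A manifold is \emph{stably trivial} if its tangent bundle becomes trivial after adding a trivial bundle.
The manifold \( M \) of the Theorem is non-empty and carries a fixed orientation, but need not be connected.

\subsection{Classifying spaces}
As in \cite{McM}, Haefliger structures have smooth transition germs and continuous charts, and so pull back along continuous maps.
The infinite join model of the classifying space \( B\Gamma_{q} \) carries a universal structure.
Every codimension-\( q \) structure on a compact manifold is its pullback by some map, and two such maps are homotopic exactly when the structures are concordant \cite{Hae}.

Let \( F\Gamma_{q} \) be the homotopy fiber of the normal bundle map \( B\Gamma_{q} \to B\mathrm{GL}_{q} \), and let \( \U \) be the pullback of the universal structure to \( F\Gamma_{q} \).
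The normal bundle of \( \U \) is trivial.
Conversely, a framing of the normal bundle of \( (M, \F) \) lifts the classifying map of \( \F \) to a map
\[ f \colon M \to F\Gamma_{q} \quad \mbox{ with } \quad f^{*}\U = \F . \]
The \emph{characteristic numbers} of \( \F \) are the values on \( f_{*}[M] \in H_{n}(F\Gamma_{q}) \) of the cohomology classes of \( F\Gamma_{q} \), which include the classes pulled back from \( B\Gamma_{q} \).
The only other fact that we need about foliations is the following.

\begin{theorem}[Mather, Thurston \cite{Thu}]\label{thm: Mather-Thurston}
  The space \( F\Gamma_{q} \) is \( (q+1) \)-connected.
\end{theorem}

\subsection{Surgery and cobordism}\label{sec: surgery}
Given a closed \( n \)-manifold \( M \) and an embedding \( \varphi \colon S^{k} \times D^{n-k} \hookrightarrow M \) with \( 0 \le k < n \), write
\[ C = M \setminus \varphi(S^{k} \times \Int D^{n-k}) , \qquad M' = C \cup (D^{k+1} \times S^{n-k-1}) . \]
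Then \( M' \) is the result of the \emph{\( k \)-surgery} along \( \varphi \), and we call \( C \) the \emph{common part} of \( M \) and \( M' \).
The \emph{trace} \( T \) is the cobordism from \( M \) to \( M' \) obtained by attaching a handle of index \( k+1 \) to \( M \times [0,1] \).
It contains a product \( C \times [0,1] \) joining \( C \subset M \) to \( C \subset M' \).

\begin{definition}[McMillan {\cite[\S 3.1]{McM}}]
  A Haefliger structure \( (M', \F') \) is a \emph{strong foliation surgery} of \( (M, \F) \) if \( \F' \) and \( \F \) agree on \( \Int C \), and some Haefliger structure on \( T \) restricts to \( \F \) and \( \F' \) on the boundary.
\end{definition}

By Morse theory, a compact connected cobordism between non-empty closed \( n \)-manifolds is a finite composition of traces of \( k \)-surgeries with \( 0 \le k < n \).
Indeed, it has a Morse function with distinct critical values and no critical point of index \( 0 \) or \( n+1 \) \cite[\S\S 2, 3 and Theorem 8.1]{Mil65}.
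We also use two classical theorems.

\begin{theorem}[Milnor \cite{Mil61}; see {\cite[Theorem 5.5]{KM}}]\label{thm: Milnor}
  Let \( d \ge 0 \).
  A compact, oriented, stably trivial manifold of dimension at least \( 2d+2 \), possibly with boundary, can be made \( d \)-connected by oriented surgeries in its interior.
\end{theorem}
This is usually stated for connected manifolds.
In general, one first joins the components by interior connected sums, which preserve stable triviality.

\begin{theorem}[Wall \cite{Wal}]\label{thm: Wall}
  A closed oriented manifold whose Stiefel-Whitney and Pontryagin numbers all vanish bounds a compact oriented manifold.
  In particular, this holds for stably trivial manifolds of positive dimension.
\end{theorem}

\section{A Cobordism to the Sphere}\label{sec: cobordism}
Foliations play no part in the main step of the proof.

\begin{proposition}\label{thm: prop cobordism}
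  Let \( M \) be a closed, oriented, stably trivial manifold of dimension \( n \ge 1 \).
  There is a compact, connected, oriented cobordism \( W \) from \( M \) to \( S^{n} \) with the following property.
  If \( X \) is an \( r \)-connected space with \( r \ge 1 \) and \( n \le 2r+1 \), then every map \( f \colon M \to X \) extends over \( W \).
\end{proposition}

\begin{proof}
  Let \( d = \lfloor (n-1)/2 \rfloor \).
  The cylinder \( M \times [0,1] \) is stably trivial of dimension \( n+1 \ge 2d+2 \), so Theorem \ref{thm: Milnor} turns it into a \( d \)-connected oriented manifold \( P \) with the same boundary \( M \times \{0,1\} \).
  Choose a closed ball \( D \subset \Int P \), and let \( Q = P \setminus \Int D \).
  By Theorem \ref{thm: Wall}, the end \( M \times \{1\} \) can be capped off by a compact oriented manifold \( V \), which we take to have no closed components.
  Then
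  \[ W = Q \cup_{M \times \{1\}} V \]
  is a connected oriented cobordism from \( M = M \times \{0\} \) to \( \partial D = S^{n} \).

  Given \( f \), define a map \( \partial P \to X \) to be \( f \) on \( M \times \{0\} \) and constant on \( M \times \{1\} \).
  As \( X \) is simply connected, the obstructions to extending this map over \( Q \) lie in the groups \( H^{k+1}(Q, \partial P; \pi_{k}X) \), with untwisted coefficients.
  We have \( \partial Q = \partial P \sqcup \partial D \), so Lefschetz duality \cite[Theorem 3.43]{Hat} and excision give
  \[ H^{k+1}(Q, \partial P; \pi_{k}X) \cong H_{n-k}(Q, \partial D; \pi_{k}X) \cong \tilde{H}_{n-k}(P; \pi_{k}X) . \]
  If \( k \le r \), this group vanishes because \( \pi_{k}X = 0 \).
  If \( k \ge r+1 \), then
  \[ n-k \le n-r-1 \le (n-1)/2 , \]
  so \( n-k \le d \), and the group vanishes because \( P \) is \( d \)-connected.
  The map therefore extends over \( Q \), and we extend it over \( V \) by the same constant.
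\end{proof}

\section{Foliation Surgeries to the Sphere}\label{sec: foliation surgeries}
\subsection{Proof of the Theorem}
It remains to cut \( W \) into surgeries, and to arrange that each changes the structure only within the surgery region.

\begin{lemma}\label{thm: lem strong}
  Let \( T \) be the trace of a surgery from \( M \) to \( M' \), with common part \( C \).
  Suppose given maps \( h \colon T \to X \) and \( f \colon M \to X \) with \( f \simeq h|_{M} \).
  Then there is a map \( f' \colon M' \to X \) such that \( f' \simeq h|_{M'} \), the maps \( f \) and \( f' \) agree on \( C \), and \( f \sqcup f' \) extends over \( T \).
\end{lemma}

\begin{proof}
  The product \( C \times [0,1] \subset T \) shows that
  \( h|_{C \times \{1\}} \simeq h|_{C \times \{0\}} \simeq f|_{C} \).
  By the homotopy extension property of \( (M', C) \), we can deform \( h|_{M'} \) to a map \( f' \) that equals \( f \) on \( C \).
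  Now \( f \sqcup f' \simeq h|_{\partial T} \), so \( f \sqcup f' \) extends over \( T \) by the homotopy extension property of \( (T, \partial T) \).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
  Take \( W \) from Proposition \ref{thm: prop cobordism}, and decompose it into the traces \( T_{1}, \ldots, T_{m} \) of a sequence of surgeries
  \[ M = M_{0} \rightsquigarrow M_{1} \rightsquigarrow \cdots \rightsquigarrow M_{m} = S^{n} . \]
  These choices involve only \( M \).

  Write \( \F = f_{0}^{*}\U \) for a map \( f_{0} \colon M \to F\Gamma_{q} \).
  By Theorem \ref{thm: Mather-Thurston} and the assumption \( n \le 2(q+1)+1 \), the Proposition extends \( f_{0} \) to a map \( h \colon W \to F\Gamma_{q} \).
  Applying Lemma \ref{thm: lem strong} to \( T_{1}, \ldots, T_{m} \) in turn, we obtain maps \( f_{i} \simeq h|_{M_{i}} \) such that \( f_{i-1} \) and \( f_{i} \) agree on the common part of \( M_{i-1} \) and \( M_{i} \), and extend jointly over \( T_{i} \).
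  Thus each \( \F_{i} = f_{i}^{*}\U \) is a strong foliation surgery of \( \F_{i-1} \), and it has trivial normal bundle because \( \U \) does.
  Finally, \( W \) is an oriented cobordism, so
  \[ (f_{0})_{*}[M] = h_{*}[S^{n}] = (f_{m})_{*}[S^{n}] \in H_{n}(F\Gamma_{q}) , \]
  and \( \F \) and \( \F' = \F_{m} \) have the same characteristic numbers.
\end{proof}

\subsection{Further remarks}
Nothing below is needed for the proof.

\begin{remark}
  For \( n \le 2q+1 \), which includes the degree of the Godbillon-Vey class, the proof does not need Theorem \ref{thm: Mather-Thurston}.
  Haefliger's earlier result that \( F\Gamma_{q} \) is \( q \)-connected \cite{Hae} is enough.
  On the other hand, the range in Proposition \ref{thm: prop cobordism} is sharp.
  If the identity map of \( S^{r+1} \times S^{r+1} \) extended over an oriented cobordism to the sphere, there would be a degree one map \( S^{2r+2} \to S^{r+1} \times S^{r+1} \), which cup products rule out.
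\end{remark}

\begin{remark}
  Lemma \ref{thm: lem strong} also recovers the criterion of \cite[\S 5.1]{McM} for a single surgery, with attaching sphere \( \varphi_{0} \colon S^{k} \to M \).
  The trace deformation retracts onto \( M \cup_{\varphi_{0}} D^{k+1} \), so a classifying map \( f \colon M \to B\Gamma_{q} \) of \( \F \) extends over it exactly when \( f \circ \varphi_{0} \) is null-homotopic.
  By the Lemma, a strong foliation surgery therefore exists exactly when \( \varphi_{0}^{*}\F \) is concordant to a trivial structure.
  A transverse orientation is preserved by using instead the connected double cover \( B\Gamma^{+}_{q} \) of \( B\Gamma_{q} \), for which the null-homotopy condition is the same.
  A trivial normal bundle is preserved by using \( F\Gamma_{q} \), for which the condition is automatic when \( k \le q+1 \).
\end{remark}

\begin{remark}\label{rem: exotic}
  The Theorem places no bound on the dimensions of the attaching spheres.
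  The induction in \cite[\S 5.2]{McM} uses only spheres of dimension at most \( q+1 \), but these do not always suffice to reach the standard sphere.
  For example, take \( q = 4 \) and the trivial structure on a homotopy \( 9 \)-sphere \( \Sigma \) that bounds no spin manifold \cite{MilSpin}; it is stably trivial by \cite[Theorem 3.1]{KM}.
  Suppose that surgeries on spheres of dimension at most \( 6 \) led from \( \Sigma \) to \( S^{9} \).
  Reading their traces backwards, \( \Sigma \) would bound a manifold built from \( D^{10} \) with handles of index at least \( 3 \).
  Such a manifold is \( 2 \)-connected, hence spin, a contradiction.
  The proof above covers this case, because the classifying map is extended over all of \( W \) before \( W \) is cut into handles.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Hae}
A.~Haefliger, \emph{Homotopy and integrability}, Manifolds--Amsterdam 1970, Lecture Notes in Math. 197, Springer, 1971, 133--163.

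\bibitem{Hat}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Hur85}
S.~Hurder, \emph{The classifying space of smooth foliations}, Illinois J. Math. \textbf{29} (1985), 108--133.

\bibitem{Hur23}
S.~Hurder, \emph{Characteristic classes for flat \( \mathrm{Diff}(M) \)-foliations}, arXiv:2311.09160.

\bibitem{KM}
M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres.~I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem{Kre}
M.~Kreck, \emph{Surgery and duality}, Ann. of Math. (2) \textbf{149} (1999), 707--754.

\bibitem{McM}
B.~B.~McMillan, \emph{Foliation surgeries and the concordance groups of foliated spheres}, arXiv:2511.09053.

\bibitem{Mil61}
J.~Milnor, \emph{A procedure for killing homotopy groups of differentiable manifolds}, Proc. Sympos. Pure Math. III, Amer. Math. Soc., 1961, 39--55.

\bibitem{Mil65}
J.~Milnor, \emph{Lectures on the \( h \)-cobordism theorem}, Princeton University Press, 1965.

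\bibitem{MilSpin}
J.~Milnor, \emph{Remarks concerning spin manifolds}, Differential and Combinatorial Topology, Princeton University Press, 1965, 55--62.

\bibitem{MS}
J.~Milnor and E.~Spanier, \emph{Two remarks on fiber homotopy type}, Pacific J. Math. \textbf{10} (1960), 585--590.

\bibitem{Thu}
W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

\bibitem{Wal}
C.~T.~C.~Wall, \emph{Determination of the cobordism ring}, Ann. of Math. (2) \textbf{72} (1960), 292--311.

\end{thebibliography}

\end{document}
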